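# Progress for Classical Transitions from one untyped lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the progress theorem for Montesi and Peressotti's Classical Transitions (CT), including links, servers and polymorphism, by one induction on typing and one short lemma about untyped terms. We show that the two companion claims, subject reduction and weak termination, are false as printed. We prove both after a known correction of the server transitions.

## 1. Background and results

Montesi and Peressotti [1, §4] state three theorems about a well-typed process P ⊢ Γ.

- **Progress.** P is terminated or has a transition.
- **Subject reduction.** If P —α→ Q, then α = τ iff Q ⊢ Γ, and α ≠ τ iff Q ⊢ Δ for some Δ ≠ Γ.
- **Weak termination.** Some sequence of transitions leads from P to a terminated process.

They justify subject reduction by inspection of the rules and give no proof of the other two. Progress was later proved for related calculi, starting with HCP [2], which has delayed actions and no polymorphism. The simplest arguments I know first rearrange the process.

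- Kokke, Montesi and Peressotti [3], following Lindley and Morris [6], use structural congruence to reach a canonical form, and then count processes against restrictions. This needs invariance of typing under the congruence, and a rearrangement that makes two communicating processes adjacent. They treat reductions in the multiplicative-additive fragment. Applying the method to CT would also require relating reductions to labelled transitions.
- Montesi and Peressotti [4] prove *readiness*, a strengthening of progress, for πLL. They rewrite a process as a strongly bisimilar parallel composition that follows its type.
- Qian, Kavvos and Birkedal [5] use a separation lemma, followed by a local progress lemma that commutes prefixes with restrictions.

**What is new.**

1. **A proof of progress with no rearrangement (§3).** It applies to CT as printed. It uses no structural congruence, canonical form, separation lemma, bisimilarity or subject reduction. Readiness itself is a known notion, and [4] shows that actions of a well-typed process on different channels can be performed simultaneously. The simplification is that the needed part of this fact has a four-sentence untyped proof, and is the only lemma required.
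2. **Counterexamples (§4).** Subject reduction and weak termination fail as printed. A closed well-typed process deadlocks after one step.
3. **Proofs of the corrected statements (§§5–6).** The correction changes only the targets of disposal and duplication transitions. Syntax, typing and enabled labels stay the same.

Section 3 is independent of everything after it. The only external result used is the Knaster–Tarski theorem, in §6.

## 2. The calculus

Types are formulas of second-order classical linear logic, with duality A^⊥. A sequent γ assigns types to finitely many names. A hypersequent Γ = γ₁ | … | γₙ is a multiset of sequents with disjoint names, in which empty sequents may be added or dropped. We write · for the empty hypersequent, and x↔y for the link written x→y in [1].

The typing rules also give the syntax.

```
Ax                                  x↔y ⊢ x:A^⊥, y:A
Mix0                                0 ⊢ ·
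Mix  P ⊢ Γ and Q ⊢ Δ            ⇒   P | Q ⊢ Γ | Δ
Cut  P ⊢ Θ | γ,x:A | δ,y:A^⊥    ⇒   (νxy)P ⊢ Θ | γ,δ
1                                   x[] ⊢ x:1
⊥    P ⊢ γ                      ⇒   x().P ⊢ γ, x:⊥
⊗    P ⊢ γ,y:A | δ,x:B          ⇒   x[y].P ⊢ γ, δ, x:A⊗B
⅋    P ⊢ γ,y:A,x:B              ⇒   x(y).P ⊢ γ, x:A⅋B
⊕₁   P ⊢ γ,x:A                  ⇒   x[inl].P ⊢ γ, x:A⊕B
⊕₂   P ⊢ γ,x:B                  ⇒   x[inr].P ⊢ γ, x:A⊕B
&    P ⊢ γ,x:A and Q ⊢ γ,x:B    ⇒   x.case(P,Q) ⊢ γ, x:A&B
∃    P ⊢ γ,x:B{A/X}             ⇒   x[A].P ⊢ γ, x:∃X.B
∀    P ⊢ γ,x:B, X not free in γ ⇒   x(X).P ⊢ γ, x:∀X.B
!    P ⊢ ?γ,y:A                 ⇒   !x(y).P ⊢ ?γ, x:!A
?    P ⊢ γ,y:A                  ⇒   x[use y].P ⊢ γ, x:?A
W    P ⊢ γ                      ⇒   x[disp].P ⊢ γ, x:?A
C    P ⊢ γ,x:?A,y:?A            ⇒   x[spawn y].P ⊢ γ, x:?A
```

A process is *terminated* if it is a parallel composition of 0s. A *thread* is a process that is not 0, a parallel composition or a restriction.

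Each *action* belongs to a connective:

| Connectives | Outputs | Inputs |
|---|---|---|
| 1 and ⊥ | x[] | x() |
| ⊗ and ⅋ | x[y] | x(y) |
| ⊕ and & | x[inl], x[inr] | x(inl), x(inr) |
| ∃ and ∀ | x[A] | x(A) |
| ? and ! | x[use y], x[disp], x[spawn y] | x(use y), x(disp), x(spawn y) |

Here x is the *subject* and y is the bound *object*. An output and an input are *dual* if they differ only in their brackets and channel names. A label is an action, a link x↔y, a pair {a,b} of dual actions, or τ.

The axioms are π.P —π→ P for every prefix π other than type input and server, together with the following.

```
x[]          —x[]→          0
x↔y          —x↔y→          0
x.case(P,Q)  —x(inl)→       P
x.case(P,Q)  —x(inr)→       Q
x(X).P       —x(A)→         P{A/X}
T            —x(use y)→     P          where T = !x(y).P
T            —x(disp)→      0
T            —x(spawn x′)→  T | T′
```

T′ is T with each free name z replaced by a fresh z′. We write z̃ for the free names of the server T other than x, in any order, and z̃[disp] and z̃[spawn z̃′] for the corresponding strings of prefixes.

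The remaining rules are these.

- **Par.** If P —α→ Q and no object of α is free in R, then P | R —α→ Q | R, and symmetrically.
- **Syn.** If P —a→ P′ and Q —b→ Q′ with a and b dual, then P | Q —{a,b}→ P′ | Q′.
- **Res.** If P —α→ Q and x, y do not occur in α, then (νxy)P —α→ (νxy)Q.
- **Link.** If P —α→ Q where α is x↔w or w↔x, then (νxy)P —τ→ Q{w/y}.
- **Com.** If P —{a,b}→ Q, with subjects x, y and objects (if any) x′, y′, then (νxy)P has a τ-transition to the following target.

```
closing           Q
name passing      (νxy)(νx′y′)Q
inl, inr, types   (νxy)Q
use               (νx′y′)Q
disp              z̃[disp].Q
spawn             z̃[spawn z̃′].(νxy)(νx′y′)Q
```

**Conventions.** Terms are taken up to renaming of bound names, and the objects of a label are fresh and distinct. Pair labels and the two names of a restriction are unordered; [1] itself uses both orders. The side conditions defining z̃ in [1, Fig. 2] literally also catch names of the label. We follow the typing derivations in [1, §3.4], where z̃ is as above.

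## 3. Progress

Say that P *can do* α if P —α→ Q for some Q.

**Lemma 1.** If a process P, typed or not, can do dual actions a and b with different subjects, then it can do {a,b}.

*Proof.* By induction on P. All actions of a thread have the same subject and 0 has none, so P is a parallel composition or a restriction, and both actions come from Par or from Res. If they come from different sides of a parallel composition, apply Syn. Otherwise they come from the same immediate subterm, and we apply the induction hypothesis followed by Par or Res, whose side condition holds for {a,b} because it holds for a and for b. ∎

Let P ⊢ Γ with x:A in Γ. Call x *ready* in P if one of the following holds:

- P can do a link that mentions x;
- A has an output connective at its root, and P can do *some* action of that connective on x;
- A has an input connective at its root, and P can do *every* action of that connective on x.

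The output and input connectives are the ten in the table of §2.

**Theorem 2 (Progress).** Let P ⊢ Γ, and suppose that P cannot do τ. Then every nonempty sequent of Γ contains a ready name, and if Γ is empty then P is terminated. In particular, every well-typed process is terminated or has a transition.

*Proof.* By induction on the typing derivation. The case of 0 is trivial. A thread has a single sequent, and by the axioms its subject (or either end, for a link) is ready.

For Mix, Par shows that neither component can do τ, and that names ready in a component are ready in P. Both claims follow from the induction hypothesis.

For Cut, let P = (νxy)R with R ⊢ Θ | γ,x:A | δ,y:A^⊥. By Res, R cannot do τ, so the induction hypothesis applies. By Link, R cannot do a link that mentions x or y. Hence, by Res, every name other than x and y that is ready in R is ready in P. This deals with Θ.

Suppose that x and y were both ready in R. Their types are dual, so R could do an output on one of them and the dual input on the other. By Lemma 1 and Com, P could then do τ, a contradiction.

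So one of the sequents γ,x:A and δ,y:A^⊥ has a ready name other than x and y. Thus γ,δ contains a name ready in P. In particular Γ is nonempty. ∎

The proof never looks at the target of a transition, so it also holds for the corrected system below.

## 4. The other two statements fail as printed

**A deadlock.** Consider

```
D = (νzw)(νxy)( !x(u).z[disp].u[]  |  y[disp].0  |  !w(v).v[] ).
```

The three threads have the sequents (z:?⊥, x:!1), (y:?⊥) and (w:!1). Hence D ⊢ ·. All their subjects are restricted, and only x and y are partners. So the only transition of D is the disposal

```
D —τ→ D′ = (νzw) z[disp].( 0 | 0 | !w(v).v[] ).
```

The new prefix on z guards its own partner. Thus D′ is not terminated and has no transition, which refutes weak termination. By Theorem 2, D′ has no type, which refutes subject reduction. The faulty step in [1, §3.4] applies W to a hypersequent, although W allows only one sequent.

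No change of typing rules that keeps D typable can give both progress and subject reduction. We therefore change the transitions.

**The correction.** We let the server manage its own dependencies. This possibility is mentioned in [1, §3.4], and the form below follows the successor calculi [2, 4]. With T = !x(y).P, replace the four axioms for disposal and duplication by

```
x[disp].P      —x[disp]→      x().P
x[spawn x′].P  —x[spawn x′]→  x(x′).P
T              —x(disp)→      z̃[disp].x[]
T              —x(spawn x′)→  z̃[spawn z̃′].x[x′].(T′ | T)
```

and let Com have the target (νxy)Q for disp and spawn. The object of a spawn label now plays no role. From here on we use this corrected system.

**The two equivalences.** The printed subject reduction statement consists of four implications. Three of them fail in both systems. Let

```
Q = y.case( y().x[1].x[],  y().x[⊥].x().0 ).
```

Any type of Q has the form y:⊥&⊥, x:∃X.B with B{1/X} = 1 and B{⊥/X} = ⊥. This forces B = X, so Q has exactly one type Γ. The process x[∃X.X].Q also has type Γ, and has a visible transition to Q. So Q ⊢ Γ does not imply α = τ, and α ≠ τ does not imply that Q has another type.

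Finally, (νuv)(u[] | v().x↔y) has a τ-transition to 0 | x↔y, which has many types. So having another type does not imply α ≠ τ.

What remains is the usual content of subject reduction: τ preserves the type, and every transition preserves typability. We prove this, and describe the new type.

## 5. Subject reduction

Call the actions of ⊕, ∃, ? and their duals *choices*. A choice a on a name of type C leaves a residual type C_a:

| C | Output a | C_a |
|---|---|---|
| A⊕B | inl; inr | A; B |
| ∃X.B | A | B{A/X} |
| ?A | use; disp; spawn | A; ⊥; ?A⅋?A |

For an input b dual to a, put (C^⊥)_b = (C_a)^⊥.

Write Γ ⇝_α Γ′ if Γ′ results from rewriting one sequent of Γ by the appropriate row below.

```
x↔y        x:A^⊥, y:A    ⇝   ·
x[]        x:1           ⇝   ·
x()        γ, x:⊥        ⇝   γ
x[y]       γ, δ, x:A⊗B   ⇝   γ,y:A | δ,x:B
x(y)       γ, x:A⅋B      ⇝   γ, y:A, x:B
choice a   γ, x:C        ⇝   γ, x*:C_a
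```

Here x* is the object of a for use, and is x otherwise. The side contexts γ and δ are arbitrary. Transitions on types of this kind are due to [4].

**Theorem 3 (Subject reduction).** If P ⊢ Γ and P —α→ Q, then Q ⊢ Γ′, where

1. Γ ⇝_α Γ′ if α is an action or a link;
2. Γ ⇝_a Γ″ ⇝_b Γ′ for some Γ″, if α = {a,b};
3. Γ′ = Γ if α = τ.

*Proof.* We use three facts, each immediate by induction on typing. The free names of a process are the names of its type. Typing is stable under injective renaming. Typing is stable under type substitution.

(1) Induct on the transition. For x[] and links the target is 0. For the other unchanged axioms, Q is typed by a premise of the rule that types P, after a type substitution in the case of ∀. The four new targets are typed respectively by ⊥, by ⅋, by 1 and W, and by Mix, ⊗ and C. For Par, reapply Mix.

For Res, let the body have type Θ | ε,u:C | ζ,v:C^⊥, with u and v restricted. If the rewritten sequent is in Θ, reapply Cut. Otherwise we may assume it is ε,u:C. Since u does not occur in α, it lies in a side context of the row used. It therefore survives in a sequent different from that of v, and Cut applies again. On both sides of the row, Cut replaces u:C by ζ. This gives another instance of the same row.

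(2) If P —{a,b}→ Q, then P —a→ R —b→ Q for some R. Indeed, replace Syn by two uses of Par, and repeat each later Par or Res for both steps. Now apply (1) twice.

(3) Induct on the transition. For Par and Res, reapply Mix and Cut. Otherwise P = (νxy)R with R ⊢ Θ | γ,x:C | δ,y:C^⊥, and the premise of the transition leads from R to some R′.

For Link, part (1) gives γ = w:C^⊥ and R′ ⊢ Θ | δ,y:C^⊥. Renaming y to w gives the type Θ | γ,δ.

For Com, let the output a be on x. By (2), R′ has the following type.

```
closing        Θ | δ                                       (γ empty)
name passing   Θ | γ₁,x′:A | γ₂,x:B | δ,y′:A^⊥,y:B^⊥       (γ = γ₁,γ₂)
choice         Θ | γ,x*:C_a | δ,y*:(C_a)^⊥
```

Zero, two and one applications of Cut, respectively, give Q ⊢ Θ | γ,δ. ∎

The same proof covers every transition of the printed system that avoids the server's disposal and duplication axioms. One only needs rows for the two printed client axioms, shaped like those for ⊥ and ⅋.

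## 6. Weak termination

**Theorem 4.** In the corrected system, every well-typed process can reach a terminated process.

We use Girard's candidates defined by orthogonality [7], on multisets of threads in the manner of Abramsky [8]. Exponentials are interpreted as fixed points, following [9, 10].

### Soups

In this section we erase type arguments, writing x[•] and x(•), and drop the idle object of spawn labels. We also let a use action continue on its subject, so that its target is P{x/y} instead of P. For well-typed threads this is only a renaming. For an output a, let ā be the dual input with the same names.

A *soup* is a finite multiset of threads, not necessarily typed. We write + for union and ∅ for the empty soup. Flatten processes into soups by

```
⌊0⌋ = ∅                  ⌊T⌋ = T for a thread T
⌊P | Q⌋ = ⌊P⌋ + ⌊Q⌋      ⌊(νxy)P⌋ = ⌊P{c/x, c/y}⌋, with c fresh.
```

Write T + R —a→ ⌊P⌋ + R if T —a→ P is an axiom and the subject of the action a does not occur in R. There are three kinds of *move*, in which newly created names are always fresh:

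- **M1.** S ↦ S′ if S —a→ S′.
- **M2.** S₁ + S₂ ↦ S₁′ + S₂′ if S₁ —a→ S₁′ and S₂ —ā→ S₂′.
- **M3.** (x↔y) + R ↦ R{x/y}.

A soup is *good* if some sequence of moves takes it to ∅. Goodness is preserved by injective renaming, and by unions of soups with no name in common.

**Lemma 5.** If P is well typed and ⌊P⌋ is good, then P can reach a terminated process.

*Proof.* Take all bound names distinct, and consider the threads and restrictions of P that are not under a prefix. Since Mix requires disjoint names, each free name of P and each end of such a restriction is free in exactly one of these threads. The two ends of a restriction lie in different threads, because the remaining free names of a thread always stay in one sequent, whereas Cut needs two.

So a name of ⌊P⌋ occurs in one thread if it is free in P, and in two if it comes from a restriction. In particular, if ⌊P⌋ = ∅ then P has no restrictions and is terminated.

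Each move ⌊P⌋ ↦ S is matched by a transition of P to some Q with ⌊Q⌋ = S, up to renaming:

- For M1, the subject is free in P. Lift the axiom by Par and Res.
- For M2, the two subjects are the ends of one restriction. Lift the two actions to the parallel composition that separates their threads and apply Syn. Lift the pair to the restriction, apply Com, and lift τ. Flattening the restrictions made by Com identifies exactly the names identified in M2.
- For M3, if both ends of the link are free, lift its label. Otherwise lift the label to the innermost restriction that binds an end, apply Link, and lift τ.

By Theorem 3, Q is well typed. Conclude by induction on the number of moves to ∅. ∎

### Candidates

A *test* is a soup with a distinguished name, its *port*, taken up to injective renaming. The port need not occur, so ∅ is a test. Write K_x for a copy of K with port x and all other names fresh.

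Tests K and L are *orthogonal* if K_x + L_x is good. Let G^⊥ be the set of tests orthogonal to every member of G. A *candidate* is a set 𝒜 = 𝒜^⊥⊥ such that both 𝒜 and 𝒜^⊥ contain the test ∅. Its members are therefore good, and 𝒜^⊥ is also a candidate.

For a set G of good tests, ⟨G⟩ = (G ∪ {∅})^⊥⊥ is the least candidate containing G. Hence candidates form a complete lattice under inclusion. We call the members of G *generators*. Define

```
𝟏        = ⟨ x[] with port x ⟩
𝒜⊗ℬ      = ⟨ K : K_x —x[y]→ L_y + M_x for some L ∈ 𝒜, M ∈ ℬ ⟩
Σ(aᵢ,𝒜ᵢ) = ⟨ K : K_x —aᵢ→ L_x for some i and L ∈ 𝒜ᵢ ⟩
```

In the second line, L_y and M_x have disjoint names, ports included. In the third, (aᵢ,𝒜ᵢ) is a nonempty family of choice outputs on x paired with candidates. All generators are good, by M1.

Put ⊥ = 𝟏^⊥ and 𝒜⅋ℬ = (𝒜^⊥⊗ℬ^⊥)^⊥. The operations ⊗, ⅋ and Σ are monotone, and hence so is

```
F_𝒜(𝒵) = Σ{ (use,𝒜), (disp,⊥), (spawn,𝒵⅋𝒵) }.
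```

By Knaster–Tarski, F_𝒜 has a fixed point ?𝒜 that is contained in every candidate 𝒵 with F_𝒜(𝒵) ⊆ 𝒵.

Let ρ assign candidates to type variables. Define ⟦A⟧ρ by recursion on the size of A. Interpret variables by ρ, the connectives 1, ⊗ and ? as above, and the type 0 by the least candidate. Put

```
⟦A⊕B⟧ρ  = Σ{ (inl,⟦A⟧ρ), (inr,⟦B⟧ρ) }
⟦∃X.B⟧ρ = Σ{ (•, ⟦B⟧ρ[X↦𝒞]) : 𝒞 a candidate }.
```

The remaining types are determined by ⟦A^⊥⟧ρ = (⟦A⟧ρ)^⊥. Induction on B gives ⟦B{A/X}⟧ρ = ⟦B⟧ρ[X↦⟦A⟧ρ].

Now let γ assign candidates to names. A *closure* K_γ is a sum of tests, with one member of 𝒜^⊥ at port x for each x:𝒜 in γ. Write S ⊨ γ if S + K_γ is good for every closure K_γ. Since 𝒜 = 𝒜^⊥⊥, we have

> (∗) S ⊨ γ,x:𝒜 iff every S + K_γ, with port x, belongs to 𝒜.

Judgements S ⊨ γ and S′ ⊨ δ are *disjoint* if no name occurs in both.

**Lemma 6.** Let T be a thread with subject x, where x is not in γ or δ.

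1. If T —x[y]→ S + S′ with disjoint S ⊨ γ,y:𝒜 and S′ ⊨ δ,x:ℬ, then T ⊨ γ,δ,x:𝒜⊗ℬ.
2. If T —aᵢ→ S ⊨ γ,x:𝒜ᵢ for some i, then T ⊨ γ,x:Σ(aᵢ,𝒜ᵢ).
3. If T —x()→ S ⊨ γ, then T ⊨ γ,x:⊥.
4. If T —x(y)→ S ⊨ γ,y:𝒜,x:ℬ, then T ⊨ γ,x:𝒜⅋ℬ.
5. If T —āᵢ→ Sᵢ ⊨ γ,x:𝒜ᵢ^⊥ for every i, then T ⊨ γ,x:(Σ(aᵢ,𝒜ᵢ))^⊥.

*Proof.* Use (∗). In (1) and (2), T together with any closure of its side context is a generator.

In (3)–(5), the candidate at x has the form (G ∪ {∅})^⊥. It therefore suffices to test T + K_γ against generators and against ∅. Against a generator, M2 leads to the soup of a premise together with a closure for that premise. Against ∅, M1 does the same, with ∅ as the test at each continuing name. In both cases the result is good. ∎

**Lemma 7.** If P ⊢ γ₁ | … | γₙ with n ≥ 1, then for every ρ we can write ⌊P⌋ = S₁ + … + Sₙ with pairwise disjoint judgements Sᵢ ⊨ ⟦γᵢ⟧ρ.

*Proof.* Adding or dropping empty sequents does not affect the claim. Indeed, ∅ is good, and a good soup can be added to any judgement disjoint from it. We induct on typing.

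Mix0, Mix and 1 are immediate. For Ax, M3 takes (x↔y) + K_x + L_y to K_x + L_x, which is good when K ∈ 𝒜 and L ∈ 𝒜^⊥.

For Cut, close the side contexts of the two components concerned. By (∗), they become members of 𝒜 and 𝒜^⊥. Flattening the restriction identifies their ports, so their sum is good.

The rules ⊗, ⊥ and ⅋ follow from Lemma 6(1), (3) and (4). The rules ⊕, ? and ∃ follow from (2), using ?𝒜 = F_𝒜(?𝒜) for ? and 𝒞 = ⟦A⟧ρ for ∃. The rules & and ∀ follow from (5), using the induction hypothesis at every ρ[X↦𝒞] for ∀.

Rule W follows from (3) and then (2), and rule C from (4) and then (2). These two arguments use only the semantic judgement for the premise, so we may reuse them in the last case.

For the rule !, let T = !x(y).P and 𝒜 = ⟦A⟧ρ, and let γ denote the interpretation of the context, which consists of ?-types. Every T + K_γ is good: perform x(use), and apply the induction hypothesis with ∅ as the test at x. Let 𝒵 be the candidate generated by these soups, with port x. By (∗), T ⊨ γ,x:𝒵. The three targets of T then satisfy:

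- γ,x:𝒜 after use, by the induction hypothesis;
- γ,x:𝟏 after disp, by the cases 1 and W;
- γ,x:𝒵⊗𝒵 after spawn, by Lemma 6(1) with the components T′ and T, and then the case C.

Lemma 6(5) gives T ⊨ γ,x:F(𝒵^⊥)^⊥, where F is the map F_ℬ for ℬ = 𝒜^⊥. By (∗), the candidate F(𝒵^⊥)^⊥ contains the generators of 𝒵, and hence contains 𝒵. Thus F(𝒵^⊥) ⊆ 𝒵^⊥, and so ?(𝒜^⊥) ⊆ 𝒵^⊥. Taking orthogonals gives 𝒵 ⊆ ⟦!A⟧ρ. Therefore T ⊨ γ,x:⟦!A⟧ρ. ∎

*Proof of Theorem 4.* Apply Lemma 7 with any ρ, and take every test to be ∅. Each Sᵢ is then good, so their disjoint union ⌊P⌋ is good. Apply Lemma 5. ∎
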